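\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\title{A Short Proof of the Lower Bound for\\ Differentially Private Covariance Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Narayanan's theorem that estimating the covariance of a $d$-dimensional Gaussian to spectral error $\alpha$ with $(\eps,\delta)$-differential privacy takes $\tilde\Omega\big(\frac{d}{\alpha^2}+\frac{d^{3/2}}{\alpha\eps}\big)$ samples. The proof loses no logarithmic factors and extends the range of $\delta$ from $\eps^2/d^2$ to $\eps/\sqrt d$, which is optimal for constant $\alpha$. The same two lemmas give Narayanan's lower bound for heavy-tailed mean estimation.

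The argument is a form of fingerprinting. We regard the expected output of a truncated estimator as a vector field on a small operator-norm ball of covariance matrices. By convexity, accuracy forces this field to point outward along the boundary, so its divergence is large somewhere. Privacy makes its divergence small everywhere. The proof needs no Wishart distribution, no random matrix estimate, and no amplification of the success probability.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given independent samples from $\cN(0,\Sigma)$ in $d$ dimensions, a basic goal in statistics is to find a matrix $\hat\Sigma$ with $(1-\alpha)\Sigma\preccurlyeq\hat\Sigma\preccurlyeq(1+\alpha)\Sigma$. Such a matrix is said to have \emph{spectral error} $\alpha$, and the empirical covariance of $O(d/\alpha^2)$ samples is one. When each sample describes a person, we may also insist that the estimate reveal little about any one of them.

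\begin{defn}[\cite{DMNS06}]
A randomized mechanism $M$ on datasets of $n$ points is \emph{$(\eps,\delta)$-differentially private}, or $(\eps,\delta)$-DP, if
\[\BP[M(x)\in O]\le e^\eps\cdot\BP[M(x')\in O]+\delta\]
for every measurable set $O$ of outputs and all datasets $x,x'$ that differ in one point.
\end{defn}

Under this constraint, the known algorithms use about $\frac{d}{\alpha^2}+\frac{d^{3/2}}{\alpha\eps}$ samples, up to logarithmic factors~\cite{KLSU19,BHS23}. Kamath, Mouzakis and Singhal~\cite{KMS22} showed that this many are necessary when $\alpha=O(1/\sqrt d)$. Narayanan~\cite{Nar23} proved it for all $\alpha$ below a constant. Portella and Harvey~\cite{PH25} then found a second proof of the underlying bound for Frobenius error, which has no logarithmic loss and allows larger $\delta$.

The two proofs that reach constant $\alpha$ draw $\Sigma$ from a random matrix ensemble, inverse Wishart in~\cite{Nar23} and Wishart in~\cite{PH25}, and exploit an exact identity for that ensemble. Much of the remaining work goes into controlling the extreme eigenvalues of $\Sigma$ and the moments of the estimator's error. We show that none of this is needed.

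\subsection{This work}

Our main contribution is a simpler proof of the following theorem.

\begin{theorem}[Informal, see Theorem~\ref{thm:cov}]\label{thm:cov-informal}
Let $\alpha\le 1/18$, $\eps\le1$ and $\delta\le\eps/\sqrt d$. An $(\eps,\delta)$-DP mechanism that estimates the covariance of a $d$-dimensional Gaussian to spectral error $\alpha$, with probability $2/3$, needs
\[n\ge\Omega\left(\frac{d}{\alpha^2}+\frac{d^{3/2}}{\alpha\eps}\right).\]
\end{theorem}

This contains \cite[Theorem 4.1]{Nar23}, which gives the same bound up to logarithmic factors, for $\alpha$ below a small constant and $\delta\le\eps^2/d^2$. The two lemmas in our proof are not specific to covariance matrices, and they also yield the other main result of that paper, \cite[Theorem 5.1]{Nar23}.

\begin{theorem}[Informal, see Theorem~\ref{thm:heavy}]\label{thm:heavy-informal}
Let $k\ge2$, $\alpha,\eps\le1$ and $\delta\le\eps/\sqrt d$. An $(\eps,\delta)$-DP mechanism that estimates the mean of a $d$-dimensional distribution with bounded $k$th moments to Euclidean error $\alpha$, with probability $2/3$, needs
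\[n\ge\Omega\left(\frac{d}{\alpha^2}+\frac{d}{\alpha^{k/(k-1)}\eps}\right).\]
\end{theorem}

\paragraph{Comparison with earlier proofs:}
The covariance proof in~\cite{Nar23} uses the conjugacy of the inverse Wishart prior, tail bounds for its eigenvalues, and a separate bound on the non-private Bayes risk. It takes a median of repeated runs to control the fourth moment of the error, and it quotes one-dimensional lower bounds when $d$ or $\alpha$ is very small. The proof in~\cite{PH25} uses the Stein--Haff identity, moments of inverse Wishart matrices, eigenvalue bounds, and a tail bound for the fingerprinting statistic. Its conclusion concerns mean squared error, so a further reduction is needed for estimators that succeed with constant probability.

Our proof uses the divergence theorem and the variance of a squared Gaussian. It works directly with success probability $2/3$, treats all $d\ge1$ together, and obtains both terms of the bound from the same lemma.

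\paragraph{Implications:}
For constant $\alpha$, the range of $\delta$ in Theorem~\ref{thm:cov-informal} cannot be enlarged by more than a constant factor. Indeed, publishing the empirical covariance of a random subset of $m=O(d/\alpha^2)$ samples is accurate and $(0,m/n)$-DP. Thus $O(d/(\alpha^2\delta))$ samples always suffice, which is $o(d^{3/2}/\eps)$ once $\delta=\omega(\eps/\sqrt d)$.

The application to empirical covariance in \cite[Section 6]{Nar23} rests on a version of the lower bound for Frobenius error. We recover that version as well, in Theorem~\ref{thm:frob}.

\subsection{Additional related work}

Fingerprinting entered differential privacy through the work of Bun, Ullman and Vadhan~\cite{BUV14}. The form used here, which compares the output with the output obtained after resampling one point, was developed in~\cite{DSSUV15,KLSU19} among others. Our statistic is the score attack of Cai, Wang and Zhang~\cite{CWZ23}, who also express its expectation as a divergence (see~\cite{KMS22} for exponential families). Proposition~\ref{prop:score} is their identity, and Lemma~\ref{lem:upper} is a variant of the standard privacy estimate in this literature.

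The closest works in technique are those of Portella and Harvey~\cite{PH25} and Lyu and Talwar~\cite{LT24}. The former apply the score attack to covariance estimation and propose Stokes' theorem as a general way to bound the divergence from below. The latter build a fingerprinting framework for query release and adaptive data analysis, in which the divergence theorem is applied to regions such as Euclidean balls. We take from them the idea of bounding the divergence through a boundary integral. What we add is the choice of region, a ball \emph{in the norm that measures the error} with radius proportional to that error, and the convexity argument of Lemma~\ref{lem:lower} that this choice permits.

Among recent papers, \cite{KPST26} adapts the posterior calculation and the median step of~\cite{Nar23} to sparse covariance matrices, and \cite{ZYE26} uses Gaussian integration by parts on a cross-covariance block to prove lower bounds for private sampling. Feldman, Lyu and Talwar~\cite{FLT26} give short information-theoretic proofs of private lower bounds for mean estimation, selection and rank-one PCA. For heavy-tailed means, see~\cite{BD14,KSU20} for earlier bounds and~\cite{AKM24,Low26} for extensions to user-level privacy. Our hard distribution for that problem is the mixture used in~\cite{Nar23}, up to scaling.

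\subsection{Roadmap}

Section~\ref{sec:overview} describes the argument and Section~\ref{sec:prelim} records three standard facts. Theorem~\ref{thm:cov-informal} is proved in Section~\ref{sec:cov}. Sections~\ref{sec:heavy} and~\ref{sec:frob} treat heavy-tailed means and Frobenius error, and are not needed for the main theorem.

\section{Proof Overview}\label{sec:overview}

\paragraph{Fingerprinting overview:}
Suppose the data come from a distribution with a $D$-dimensional parameter $\theta$, and let $h(\theta)$ be the expected output of an estimator. The divergence of $h$ is a sum of $n$ terms, each measuring the correlation between the output and the score of one sample. Privacy makes every term small. For an unbiased estimator we would have $h(\theta)=\theta$ and $\dv h=D$, and a lower bound on $n$ would follow at once. The task is to show that an estimator which is merely accurate still has $\dv h=\Omega(D)$ at some point.

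Suppose the error is at most $\beta$ in some norm, with probability $2/3$. Let $K$ be the ball of radius $6\beta$ in that norm, and replace any output of norm above $7\beta$ by zero. For $\theta\in K$, the error is now at most $\beta$ on success and at most $13\beta$ on failure, so the bias $\theta-h(\theta)$ has norm at most $5\beta$. In other words, it lies in $\frac56K$. Since $K$ is convex, the flux of the bias through $\partial K$ is at most $\frac56$ of the flux of the identity map. The remaining sixth belongs to $h$, so the average of $\dv h$ over $K$ is at least $D/6$.

\paragraph{Spectral covariance estimation:}
We take $\Sigma=I+\theta$ and use the operator norm, so that $D=d(d+1)/2$ and $\beta=O(\alpha)$. Every covariance that we consider is well conditioned by the definition of $K$. The truncated output has Frobenius norm $O(\alpha\sqrt d)$, and privacy bounds each of the $n$ correlations by $O(\eps\alpha\sqrt d)$. Hence $d^2\le O(n\eps\alpha\sqrt d)$. Using Cauchy--Schwarz in place of privacy gives the term $d/\alpha^2$.

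\paragraph{Heavy-tailed mean estimation:}
Here $K$ is a Euclidean ball and $D=d$. A sample is Gaussian with probability $q=\alpha^{k/(k-1)}$ and is zero otherwise. A zero sample has zero score, so each correlation is $O(q\eps)$, and $d\le O(nq\eps)$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $0<\eps\le1$ and $0\le\delta\le1$. We write $V$ for a real inner product space of finite dimension $D$, and $\|\cdot\|_2$ for its Euclidean norm.

\paragraph{Scores:}
Let $\cD_\theta$ be distributions on $\BR^d$, indexed by $\theta$ in an open subset of $V$, with densities $p_\theta$ with respect to a common measure. Call the family \emph{regular} if the set $\{x:p_\theta(x)>0\}$ does not depend on $\theta$, the map $\theta\mapsto p_\theta(x)$ is $C^1$, and on each compact set of parameters both $p_\theta(x)$ and $\|\nabla_\theta p_\theta(x)\|_2$ are bounded by one integrable function of $x$. The \emph{score} is $s_\theta(x)=\nabla_\theta\log p_\theta(x)$.

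We only use nondegenerate Gaussians, possibly mixed with a fixed atom at the origin. These families are regular, with a bound of the form $Ce^{-c\|x\|_2^2}$. The symbols $\BP_\theta$ and $\BE_\theta$ refer to i.i.d.\ samples $X=(X_1,\dots,X_n)$ from $\cD_\theta$, together with the randomness of the mechanism.

\begin{proposition}\label{prop:score}
For a regular family, $\BE_\theta[s_\theta(X_1)]=0$. If $U$ is a mechanism with values in a bounded subset of $V$, then $h(\theta):=\BE_\theta[U(X)]$ is $C^1$, and
\[\dv h(\theta)=\sum_{i=1}^n\BE_\theta\langle U(X),s_\theta(X_i)\rangle.\]
\end{proposition}

\begin{proof}
Regularity lets us differentiate $1=\int p_\theta$ and $h(\theta)=\int\BE[U(x)]\prod_ip_\theta(x_i)$ under the integral sign. Both claims follow, since $\nabla_\theta\prod_ip_\theta(x_i)=\big(\sum_is_\theta(x_i)\big)\prod_ip_\theta(x_i)$.
\end{proof}

\paragraph{The Gaussian covariance family:}
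For covariance estimation, $V$ is the space of symmetric $d\times d$ matrices with $\langle A,B\rangle=\Tr(AB)$. Thus $D=d(d+1)/2\ge d^2/2$, and the Euclidean norm is the Frobenius norm. We take $\cD_\theta=\cN(0,I+\theta)$ for $\|\theta\|_{op}<1$.

\begin{proposition}\label{prop:gauss}
In this family, let $\|\theta\|_{op}\le\frac12$ and $S=s_\theta(X_1)$. Then for every $u\in V$,
\[\BE_\theta\langle u,S\rangle^2\le2\|u\|_F^2,\qquad \BE_\theta\|S\|_F^2\le2D,\qquad \BE_\theta\sup_{\|v\|_{op}\le1}|\langle v,S\rangle|\le2d.\]
\end{proposition}

\begin{proof}
Put $\Sigma=I+\theta$, $g=\Sigma^{-1/2}X_1\sim\cN(0,I)$ and $w=\Sigma^{-1/2}u\Sigma^{-1/2}$. As $\Sigma\succcurlyeq\frac12I$, we have $\|w\|_F\le2\|u\|_F$ and $\|w\|_{op}\le2\|u\|_{op}$. Differentiating $-\frac12x^\top\Sigma^{-1}x-\frac12\log\det\Sigma$ in the direction $u$ gives
\[\langle u,S\rangle=\tfrac12\big(g^\top wg-\Tr w\big)=\tfrac12\sum_{j=1}^d\lambda_j(g_j^2-1),\]
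where $\lambda_j$ are the eigenvalues of $w$ and $g_j$ are the coordinates of $g$ in an orthonormal eigenbasis. The variables $g_j^2-1$ are independent with mean $0$ and variance $2$, so $\BE_\theta\langle u,S\rangle^2=\frac12\|w\|_F^2\le2\|u\|_F^2$. Summing over an orthonormal basis of $V$ gives the second bound. The third holds because $|\langle u,S\rangle|\le\|u\|_{op}(\|g\|_2^2+d)$ for all $u$.
\end{proof}

\paragraph{The divergence theorem:}
A \emph{convex body} $K\subset V$ is a compact convex set with nonempty interior. Its boundary is Lipschitz, and has an outer unit normal $\nu=\nu(\theta)$ at almost every $\theta\in\partial K$. By convexity,
\begin{equation}\label{eq:support}
\langle y,\nu\rangle\le\langle\theta,\nu\rangle\qquad\text{for all }y\in K.
\end{equation}

\begin{theorem}[Divergence theorem, see e.g.\ \cite{EG15}]\label{thm:div}
If $K\subset V$ is a convex body and $h$ is a $C^1$ vector field on a neighborhood of $K$, then $\int_K\dv h=\int_{\partial K}\langle h,\nu\rangle$. In particular, $\int_{\partial K}\langle\theta,\nu\rangle=D\cdot\vol(K)$.
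\end{theorem}

\section{Lower Bound for Private Covariance Estimation in Spectral Error}\label{sec:cov}

\subsection{Setup}

The precise form of Theorem~\ref{thm:cov-informal} is as follows.

\begin{theorem}\label{thm:cov}
Let $d\ge1$ and $0<\alpha\le\frac1{18}$, and let $M:(\BR^d)^n\to\BR^{d\times d}$ be $(\eps,\delta)$-DP. Suppose that whenever $\frac12I\preccurlyeq\Sigma\preccurlyeq\frac32I$ and $X_1,\dots,X_n$ are i.i.d.\ from $\cN(0,\Sigma)$, we have $(1-\alpha)\Sigma\preccurlyeq M(X)\preccurlyeq(1+\alpha)\Sigma$ with probability at least $2/3$. Then
\[n\ge\max\left(\frac{d}{(126\,\alpha)^2},\ \frac{d^{3/2}}{504\,\alpha\,(\eps+\delta\sqrt d)}\right).\]
\end{theorem}

\paragraph{Fingerprinting statistics:}
We state the next two lemmas for any regular family, so that they can be used again later. Let $U$ be a mechanism with values in a bounded subset of $V$. Let $X_{\sim i}$ be the dataset $X$ with $X_i$ replaced by an independent sample $X_i'\sim\cD_\theta$, and set
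\[Z_i:=\langle U(X),s_\theta(X_i)\rangle,\qquad Z_i':=\langle U(X_{\sim i}),s_\theta(X_i)\rangle.\]
We bound $\sum_i\BE_\theta[Z_i]$ from above for every $\theta$, and from below for some $\theta$.

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
Let $U$ be $(\eps,\delta)$-DP with values in a bounded set $B\subset V$. For every $\theta$, writing $S=s_\theta(X_1)$,
\begin{align}
\sum_{i=1}^n\BE_\theta[Z_i]&\le\sup_{u\in B}\|u\|_2\cdot\sqrt{n\,\BE_\theta\|S\|_2^2},\label{eq:nonprivate}\\
\sum_{i=1}^n\BE_\theta[Z_i]&\le2n\Big(\eps\cdot\sup_{u\in B}\BE_\theta|\langle u,S\rangle|+\delta\cdot\BE_\theta\sup_{u\in B}|\langle u,S\rangle|\Big).\label{eq:private}
\end{align}
\end{lemma}

\begin{proof}
The scores are independent with mean zero, so $\BE_\theta\|\sum_is_\theta(X_i)\|_2^2=n\,\BE_\theta\|S\|_2^2$. Cauchy--Schwarz then gives~\eqref{eq:nonprivate}.

For~\eqref{eq:private}, first fix $X$ and $X_i'$, so that only the mechanism is random. Both $|Z_i|$ and $|Z_i'|$ are at most $R:=\sup_{u\in B}|\langle u,s_\theta(X_i)\rangle|$. By privacy, for every $t$,
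\[\BP[Z_i>t]\le e^{\eps}\,\BP[Z_i'>t]+\delta,\qquad \BP[Z_i<-t]\ge e^{-\eps}\,\BP[Z_i'<-t]-\delta.\]
Subtract, integrate over $0\le t\le R$, and use $|e^{\pm\eps}-1|\le2\eps$ to get
\[\BE[Z_i]\le\BE[Z_i']+2\eps\,\BE|Z_i'|+2\delta R.\]
Now average over $X$ and $X_i'$. Since $U(X_{\sim i})$ lies in $B$ and is independent of $X_i$, we have $\BE_\theta[Z_i']=0$ and $\BE_\theta|Z_i'|\le\sup_{u\in B}\BE_\theta|\langle u,S\rangle|$. Summing over $i$ proves~\eqref{eq:private}.
\end{proof}

\subsection{Lower bound}

The next lemma takes the place of the Wishart calculations in~\cite{Nar23,PH25}.

\begin{lemma}\label{lem:lower}
Let $\|\cdot\|$ be any norm on $V$, let $\beta>0$, and suppose the parameter set contains $K=\{\theta:\|\theta\|\le6\beta\}$. Let $\hat\theta$ be a $V$-valued mechanism with $\BP_\theta[\|\hat\theta(X)-\theta\|\le\beta]\ge\frac23$ for all $\theta\in K$. Define $U=\hat\theta$ if $\|\hat\theta\|\le7\beta$, and $U=0$ otherwise. Then for some $\theta\in K$,
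\[\sum_{i=1}^n\BE_\theta[Z_i]\ge\frac D6.\]
\end{lemma}

\begin{proof}
Let $h(\theta)=\BE_\theta[U(X)]$ and fix $\theta\in K$. We always have $\|U-\theta\|\le13\beta$. With probability at least $\frac23$ we have $\|\hat\theta-\theta\|\le\beta$, in which case $U=\hat\theta$. Hence
\[\|\theta-h(\theta)\|\le\tfrac23\cdot\beta+\tfrac13\cdot13\beta=5\beta,\]
that is, $\theta-h(\theta)\in\frac56K$. On $\partial K$, inequality~\eqref{eq:support} therefore gives $\langle\theta-h(\theta),\nu\rangle\le\frac56\langle\theta,\nu\rangle$. By the divergence theorem,
\[\int_K\dv h=\int_{\partial K}\langle h(\theta),\nu\rangle\ge\frac16\int_{\partial K}\langle\theta,\nu\rangle=\frac D6\cdot\vol(K).\]
So $\dv h(\theta)\ge D/6$ at some $\theta\in K$, and $\dv h(\theta)=\sum_i\BE_\theta[Z_i]$ by Proposition~\ref{prop:score}.
\end{proof}

It remains to compare the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
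Take $\cD_\theta=\cN(0,I+\theta)$, the operator norm, and $\beta=\frac32\alpha$. Let $\hat\theta$ be the symmetric part of $M-I$. Every $\theta\in K$ has $\|\theta\|_{op}\le9\alpha\le\frac12$, so with probability at least $\frac23$ we have $\|\hat\theta-\theta\|_{op}\le\alpha\|I+\theta\|_{op}\le\beta$. Let $U$ and $\theta$ be given by Lemma~\ref{lem:lower}.

The mechanism $U$ is $(\eps,\delta)$-DP, being a function of the output of $M$. Its values satisfy $\|u\|_{op}\le7\beta$, and hence $\|u\|_F\le7\beta\sqrt d$. Lemma~\ref{lem:upper} and Proposition~\ref{prop:gauss} now give
\[\frac D6\le7\beta\sqrt d\cdot\sqrt{2nD}\qquad\text{and}\qquad\frac D6\le2n\cdot7\beta\big(\eps\sqrt{2d}+2\delta d\big)\le28\,n\beta\sqrt d\,\big(\eps+\delta\sqrt d\big).\]
Substituting $D\ge d^2/2$ and $\beta=\frac32\alpha$ yields the two bounds on $n$.
\end{proof}

\begin{remark}
A change of variables can replace the boundary integral in Lemma~\ref{lem:lower}. The map $b(\theta)=\frac65(\theta-h(\theta))$ is Lipschitz on $K$ and sends $K$ into itself. For small $t>0$, the map $\theta\mapsto(1-t)\theta+t\,b(\theta)$ is thus an injection of $K$ into itself, so its Jacobian $1+t(\dv b-D)+O(t^2)$ has average at most $1$ over $K$. Letting $t\to0$ shows that $\dv b$ has average at most $D$. Equivalently, $\dv h$ has average at least $D/6$.
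\end{remark}

\section{Lower Bound for Private Heavy-Tailed Mean Estimation}\label{sec:heavy}

In~\cite{Nar23}, Theorem~\ref{thm:heavy-informal} is derived, up to logarithmic factors and for smaller $\delta$, from the known upper and lower bounds for Gaussian means. Here it follows directly from the two lemmas above. Let $m_k=(\BE|z|^k)^{1/k}$ for $z\sim\cN(0,1)$.

\begin{theorem}\label{thm:heavy}
Let $k\ge2$, $C(k)\ge(12+m_k)^k$ and $0<\alpha\le1$, and let $M:(\BR^d)^n\to\BR^d$ be $(\eps,\delta)$-DP. Suppose that $\|M(X)-\mu\|_2\le\alpha$ with probability at least $2/3$ whenever the samples are i.i.d.\ with mean $\mu$ and satisfy $\BE|\langle X_1-\mu,v\rangle|^k\le C(k)$ for all unit vectors $v$. Then
\[n\ge\max\left(\frac{d}{(42\,\alpha)^2},\ \frac{d}{84\,\alpha^{k/(k-1)}\,(\eps+\delta\sqrt d)}\right).\]
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:lower} to two families, each time with $V=\BR^d$, the Euclidean norm, $\beta=\alpha$ and $\hat\theta=M$. The mechanism $U$ is $(\eps,\delta)$-DP and takes values in the ball $B$ of radius $7\alpha$.

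First take $\cD_\theta=\cN(\theta,I)$, whose $k$th central moment in every direction is $m_k^k\le C(k)$. The score is $X_1-\theta$, so Lemma~\ref{lem:lower} and~\eqref{eq:nonprivate} give $d/6\le7\alpha\sqrt{nd}$. This is the first bound.

Next, put $q=\alpha^{k/(k-1)}$ and let $\cD_\theta$ be the law of $\xi\cdot(\theta+\alpha g)/q$, where $\xi\sim\mathrm{Bern}(q)$ and $g\sim\cN(0,I)$ are independent. Its mean is $\theta$. For $\|\theta\|_2\le6\alpha$ and any unit vector $v$, Minkowski's inequality gives
\[\big(\BE_\theta|\langle X_1-\theta,v\rangle|^k\big)^{1/k}\le q^{1/k-1}(6\alpha+\alpha m_k)+6\alpha\le12+m_k,\]
so $M$ is accurate on $\cD_\theta$. With respect to Lebesgue measure plus an atom at the origin, the score is $0$ at $x=0$ and $(qx-\theta)/\alpha^2$ elsewhere. Thus $S=\xi g/\alpha$ almost surely, which gives
\[\sup_{u\in B}\BE_\theta|\langle u,S\rangle|\le7q,\qquad \BE_\theta\sup_{u\in B}|\langle u,S\rangle|\le7q\sqrt d.\]
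By Lemma~\ref{lem:lower} and~\eqref{eq:private}, $d/6\le14\,nq(\eps+\delta\sqrt d)$. This is the second bound.
\end{proof}

\section{Lower Bound for Covariance Estimation in Frobenius Error}\label{sec:frob}

The proofs in~\cite{Nar23,PH25} pass through Frobenius error, which ours bypasses. We now show that the same method gives the worst-case Frobenius bound. A large Frobenius ball around $I$ contains matrices that are not positive definite, so we intersect it with an operator-norm ball. To see that this removes little of the sphere, we use one standard estimate: a $d\times d$ matrix $H$ with i.i.d.\ $\cN(0,1)$ entries has $\BE\|H\|_{op}\le2\sqrt d$ \cite[Theorem 7.3.1]{Ver18}.

\begin{theorem}\label{thm:frob}
Let $0<\gamma\le\sqrt d/480$, and let $M:(\BR^d)^n\to\BR^{d\times d}$ be $(\eps,\delta)$-DP. Suppose that whenever $\frac12I\preccurlyeq\Sigma\preccurlyeq\frac32I$ and the samples are i.i.d.\ from $\cN(0,\Sigma)$, we have $\|M(X)-\Sigma\|_F\le\gamma$ with probability at least $2/3$. Then
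\[n\ge\max\left(\frac{d^2}{(120\,\gamma)^2},\ \frac{d^2}{480\,\gamma\,(\eps+\delta d)}\right).\]
\end{theorem}

\begin{proof}
Take $\cD_\theta=\cN(0,I+\theta)$ and $r=6\gamma$. Let $F\subset V$ be the Frobenius ball of radius $r$, and set
\[K=\{\theta\in F:\|\theta\|_{op}\le\tfrac12\},\qquad\Gamma=\{\theta\in\partial F:\|\theta\|_{op}<\tfrac12\}\subset\partial K.\]

We first check that $\Gamma$ covers at least $\frac9{10}$ of the sphere $\partial F$. The matrix $G=(H+H^\top)/2$ is a standard Gaussian vector in $V$. It has $\BE\|G\|_{op}\le2\sqrt d$, and comparing the $\ell_2$ and $\ell_1$ norms of its $D$ coordinates gives $\BE\|G\|_F\ge\sqrt{2D/\pi}\ge d/2$. The direction $\omega=G/\|G\|_F$ is uniform and independent of $\|G\|_F$, so $\BE\|\omega\|_{op}\le4/\sqrt d$. By Markov's inequality, $\BP[\|r\omega\|_{op}\ge\frac12]\le8r/\sqrt d\le\frac1{10}$. On $\Gamma$, both $K$ and $F$ have outer normal $\nu=\theta/r$, so
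\begin{equation}\label{eq:cap}
\int_\Gamma\langle\theta,\nu\rangle\ge\tfrac9{10}\,D\vol(F)\ge\tfrac9{10}\,D\vol(K).
\end{equation}

Let $U$ be the point of $K$ nearest to $M-I$ in Frobenius norm, and let $h(\theta)=\BE_\theta[U(X)]$. Projection onto $K$ does not increase the distance to any $\theta\in K$, so $\|h(\theta)-\theta\|_F\le\frac23\gamma+\frac13\cdot2r=\frac79r$. On $\Gamma$, this gives $\langle h,\nu\rangle\ge\frac29\langle\theta,\nu\rangle$. On the rest of $\partial K$, inequality~\eqref{eq:support} gives $\langle h,\nu\rangle\ge-\langle\theta,\nu\rangle$, because $-h(\theta)\in K$. By the divergence theorem and~\eqref{eq:cap},
\[\int_K\dv h\ge\frac{11}9\int_\Gamma\langle\theta,\nu\rangle-\int_{\partial K}\langle\theta,\nu\rangle\ge\frac D{10}\vol(K).\]
By Proposition~\ref{prop:score}, some $\theta\in K$ has $\sum_i\BE_\theta[Z_i]\ge D/10$.

Finally, $U$ is $(\eps,\delta)$-DP and its values satisfy $\|u\|_{op}\le\|u\|_F\le r$. Lemma~\ref{lem:upper} and Proposition~\ref{prop:gauss} give $D/10\le r\sqrt{2nD}$ and $D/10\le4nr(\eps+\delta d)$. Substituting $D\ge d^2/2$ and $r=6\gamma$ finishes the proof.
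\end{proof}

\end{document}
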